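\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\vv}[1]{\boldsymbol{#1}}
\newcommand{\Ord}{{\rm O}}

\title{The sphere of influence of the Sun-Jupiter-comet system
in general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A comet that passes close to a planet can be referred either to the Sun or to
the planet, and the surface on which the two descriptions are equally perturbed
bounds the sphere of influence of Laplace and Tisserand. Its relativistic
correction has so far been estimated by inserting an effective two-body
potential in the Newtonian formulas. The present paper derives the equation of
the surface in general relativity. At first post-Newtonian order it is obtained
in closed form for arbitrary masses, an arbitrary orbit of the planet, and
arbitrary position and velocity of the comet. To leading order in the
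planet-Sun mass ratio it is obtained to all post-Newtonian orders. The
relativistic surface is not a surface of revolution, and hence no choice of the
effective potential can reproduce it. For a comet at rest relative to Jupiter,
it lies about $20$ to $75$ metres inside the Newtonian surface computed for the
same orbital period.
\end{abstract}

\section{Introduction}

The close passage of a comet by a planet is one of the oldest problems of
perturbation theory. Laplace \cite{Laplace} proposed to refer the comet to the
Sun while it is far from the planet, and to the planet while it is near.
Tisserand's treatise \cite{Tisserand} gives the equation of the surface on which
the two descriptions are perturbed in the same proportion. The region inside
this surface, called the sphere of influence, is still the starting point of
the patched-conic method.

Recent work has examined this notion and its alternatives in Newtonian gravity
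\cite{Souami,Cavallari,Rosengren}. On the relativistic side there are studies of
post-Newtonian orbits in the Sun-Jupiter system \cite{Zotos}, of Hill stability
\cite{Suzuki}, and of motion near tidally perturbed black holes \cite{Katagiri}.
To our knowledge, the only calculation of a relativistic correction to the
surface itself is that of Battista, Esposito and Tartaglia \cite{BET}. We use
units $G=c=1$, and denote by $M$ and $m$ the masses of the Sun and of Jupiter,
with $q=m/M$. Those authors start from the effective potential \cite{Donoghue,BDH}
\begin{equation}
V_E(r)=-\frac{M_AM_B}{r}\left[1+\kappa_1\frac{M_A+M_B}{r}
+\kappa_2\frac{L_P^2}{r^2}\right],
\label{VE}
\end{equation}
where $L_P$ is the Planck length, and they find the surface
\begin{equation}
\rho=r'\left(\frac{q^2}{g\sqrt{1+3\cos^2\theta}}\right)^{1/5},\qquad
g=\frac{1+2\kappa_1M/r}{(1+2\kappa_1m/\rho)\sqrt{1+4\kappa_1m/\rho}}.
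\label{BETsurface}
\end{equation}
Here $\rho$, $r$, $r'$ are the comet-Jupiter, comet-Sun and Jupiter-Sun
distances, and $\theta$ is measured at Jupiter from the direction opposite to
the Sun. They leave the treatment in general relativity as an open task.

The potential (\ref{VE}) cannot contain the whole correction of order $c^{-2}$.
At this first post-Newtonian (1PN) order, the classical part of the effective
field theory is the Einstein-Infeld-Hoffmann dynamics \cite{Iwasaki,GR,Chu},
which has velocity-dependent and three-body terms. Moreover, $\kappa_1$ taken by
itself depends on the coordinates \cite{HR}. We therefore work with the
Einstein equations, and we rely on two known results.

\vskip 0.3cm
\noindent
(i) At 1PN order one can use the frames of Damour, Soffel and Xu
\cite{DSX1,DSX4} (see also \cite{BK,KV,IAU}). These are coordinates $(T,\vv X)$
in which
\begin{equation}
g_{00}=-e^{-2W},\qquad g_{0i}=-4W_i,\qquad g_{ij}=e^{2W}\delta_{ij}.
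\label{DSXmetric}
\end{equation}
The fields $\vv E=\nabla W+4\partial_T\vv W$ and $\vv H=-4\nabla\times\vv W$ obey
the linear equations
\begin{equation}
\begin{aligned}
\nabla\cdot\vv E&=-4\pi\Sigma-3\partial_T^2W, &
\nabla\times\vv E&=-\partial_T\vv H,\\
\nabla\cdot\vv H&=0, &
\nabla\times\vv H&=4\partial_T\vv E-16\pi\vv\Sigma,
\end{aligned}
\label{Maxwell}
\end{equation}
and a test particle with velocity $\vv U=\dot{\vv X}$ moves according to
\begin{equation}
\dot{\vv U}=(1+U^2-4W)\vv E+\vv U\times\vv H
-(4\vv U\cdot\vv E+3\partial_TW)\vv U.
\label{EOM}
\end{equation}
Consider a structureless body of mass $M_B$ with position $\vv Z$, velocity
$\vv v$ and acceleration $\vv b$, and set $\vv s=\vv X-\vv Z$. It contributes
\begin{equation}
\Sigma=M_B\left(1+\tfrac32v^2-\chi\right)\delta^3(\vv s),\qquad
\vv\Sigma=M_B\vv v\,\delta^3(\vv s),
\label{sources}
\end{equation}
where $\chi$ is the value of $W$ at $\vv Z$ with the body's own field removed.
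A second frame of type (\ref{DSXmetric}), centred on this body and such that the
external potential vanishes at its origin, is necessarily given by
\begin{equation}
\begin{aligned}
\tilde{\vv X}&=\vv s+\tfrac12(\vv v\cdot\vv s)\vv v
+(\chi+\vv b\cdot\vv s)\vv s-\tfrac12s^2\vv b,\\
\tilde T&=\int\left(1-\tfrac12v^2-\chi\right)dT-\vv v\cdot\vv s,
\end{aligned}
\label{transf}
\end{equation}
up to a rotation with angular velocity of order $c^{-2}$ and a change of time of
order $c^{-4}$. The potentials transform affinely. The linear term has
coefficients that depend only on time, and the inhomogeneous term consists of
the potentials that flat spacetime would have in the new coordinates.

\vskip 0.3cm
\noindent
(ii) A small nonspinning body of mass $m$ moves, to leading order, on a geodesic
of the external vacuum spacetime, however strong the external field is
\cite{TH,PPV}. Let $a$ be the scale on which that field varies, and let
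$\vv\xi$, with $\rho=|\vv\xi|$, be Cartesian coordinates in the freely falling
rest frame of the body. For $m\ll\rho\ll a$, the perturbation of the external
metric due to the body is, in the Lorenz gauge \cite{PPV},
\begin{equation}
h_{00}=\frac{2m}{\rho},\qquad h_{0i}=0,\qquad h_{ij}=\frac{2m}{\rho}\delta_{ij}.
\label{hS}
\end{equation}
The perturbation of the body's own metric due to the external field is, in
harmonic coordinates \cite{TH,Zhang,TP},
\begin{equation}
h'_{00}=-\vv\xi\cdot\mathcal E\vv\xi,\qquad
h'_{0i}=\tfrac23(\vv\xi\times\mathcal B\vv\xi)_i,\qquad
h'_{ij}=-(\vv\xi\cdot\mathcal E\vv\xi)\,\delta_{ij}.
\label{hJ}
\end{equation}
Here $\mathcal E_{ij}=\mathcal R_{i0j0}$ and
$\mathcal B_{ij}=\frac12\varepsilon_{ikl}\mathcal R_{klj0}$ are formed from the
external Riemann tensor on the geodesic. Both formulas, and their derivatives,
hold up to relative corrections $\Ord(\rho/a+m/\rho)$.

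\vskip 0.3cm
Section \ref{Sec2} recalls the Newtonian criterion and gives it a relativistic
meaning. Section \ref{Sec3} obtains the complete 1PN equation of the surface,
Eq.~(\ref{main1}), and solves it for a light planet in Eqs.~(\ref{rhogen}) and
(\ref{rhocirc}). Section \ref{Sec4} obtains the surface to all post-Newtonian
orders for a light planet, Eq.~(\ref{main2}), and compares the results with
(\ref{BETsurface}). Section \ref{Sec5} contains our conclusions.

\section{The criterion of Laplace and Tisserand}
\label{Sec2}

It is convenient to treat the heliocentric and jovicentric descriptions at once.
Let $A$ be the body placed at the origin and $B$ the perturbing body, at
$\vv Z$. The comet is a test particle at $\vv X$, and $\vv s=\vv X-\vv Z$. In
Newtonian gravity the central attraction has modulus $M_A/X^2$, and the
perturbing acceleration is
\begin{equation}
\vv f=\nabla\bar W=-M_B\left(\frac{\vv s}{s^3}+\frac{\vv Z}{Z^3}\right),\qquad
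\bar W=M_B\left(\frac1s-\frac1Z-\frac{\vv Z\cdot\vv X}{Z^3}\right).
\label{fN}
\end{equation}
The vector $\vv f$ vanishes only at $\vv X=0$. Following Tisserand, we call $R$
and $F$ the moduli of the central and perturbing accelerations when $A$ is the
Sun, and $R'$ and $F'$ those when $A$ is Jupiter. The surface is defined by
\begin{equation}
\Lambda\equiv\ln\frac{F'/R'}{F/R}=0.
\label{criterion}
\end{equation}

In the jovicentric frame, let the comet be at $\vv\xi=\rho\vv n$ with velocity
$\vv V$, and let the Sun be at $-\vv d$. We set $\vv w=\dot{\vv d}$ and
$u=\rho/d$. Components refer to a right-handed orthonormal basis with $\vv e_1$
along $\vv d$ and $\vv e_3$ normal to the orbit, so that $\vv w=(w_1,w_2,0)$ and
$n_1=\cos\theta$. A subscript $n$ denotes the component along $\vv n$. We shall
often use
\begin{equation}
S\equiv1+3n_1^2,\qquad Q\equiv\frac{n_2^2-n_3^2}{S},\qquad
2n_1^2+n_3^2=\tfrac12S(1-Q).
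\label{SQ}
\end{equation}
The Newtonian value of $\Lambda$ has the expansion \cite{Tisserand,BET}
\begin{equation}
\Lambda_N=\ln\frac{u^5\sqrt S}{q^2}-2un_1\frac{1+6n_1^2}{S}+\Ord(u^2).
\label{LambdaN}
\end{equation}
For small $q$, each ray from the planet therefore contains one zero with small
$u$. This zero is simple and lies at $u=q^{2/5}S^{-1/10}[1+\Ord(q^{2/5})]$.

\subsection{Heliocentric and jovicentric frames in general relativity}

In a frame attached to $A$ we compare the actual metric with a \emph{reference
metric}, namely that of $A$ alone. We define the central and perturbing
accelerations as two accelerometer readings in the reference metric:
\begin{itemize}
\item $R$ (or $R'$) is the proper acceleration needed to remain at rest at the
position of the comet;
\item $F$ (or $F'$) is the proper acceleration needed to follow the actual path
of the comet when $B$ is absent.
\end{itemize}
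Both reduce to Tisserand's quantities in the Newtonian limit. Suppose that, in a
local Lorentz frame of the reference metric, the comet has velocity $\vv U$ and
its acceleration exceeds that of the tangent reference geodesic by $\vv\Delta$.
The special-relativistic formula for proper acceleration then gives $F$ (or
$F'$) as
\begin{equation}
\|\vv\Delta\|_U\equiv\Gamma^2\sqrt{\Delta^2+\Gamma^2(\vv U\cdot\vv\Delta)^2},
\qquad\Gamma=(1-U^2)^{-1/2}.
\label{norm}
\end{equation}

The frame attached to $A$ must be specified, because it determines how the two
metrics are compared. At 1PN order we take a frame of type (\ref{DSXmetric})
with $A$ at the origin. We write $W=M_A/X+\bar W$ and
$\vv E=-M_A\vv X/X^3+\bar{\vv E}$, and require
\begin{equation}
\bar W=0,\qquad\bar{\vv E}=0,\qquad\vv H=0\qquad\text{at }\vv X=0.
\label{frame}
\end{equation}
The first condition fixes the units of length and time, the second states that
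$A$ falls freely, and the third that the axes are carried by gyroscopes. The
reference metric is (\ref{DSXmetric}) with $W=M_A/X$ and $\vv W=0$.

By (\ref{transf}), these conditions determine the frame up to a constant
rotation, the origin of time, and a change of time of order $c^{-4}$. None of
these affects the four accelerations at 1PN order. The resulting surface is
therefore independent of the coordinates in which the three-body problem was
first posed. Beyond 1PN order we use the frames of (\ref{hS}) and (\ref{hJ}),
whose spatial metrics are again isotropic. Section \ref{Sec41} shows that, for a
comet at rest relative to the planet, the leading terms do not depend on these
choices of frame.

\section{Perturbations of cometary motions at first post-Newtonian order}
\label{Sec3}

We need the fields in the frame of $A$ without any expansion in $X/Z$, because
in the heliocentric description the comet is close to $B$. They are a two-body
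specialization of the theory in Refs.~\cite{DSX1,DSX4,KV}, and we derive them in
the form required here. In terms that are already of 1PN order we may use
\begin{equation}
\vv b=-(M_A+M_B)\frac{\vv Z}{Z^3}.
\label{b}
\end{equation}

The frame of $A$ is reached from the barycentric frame by a transformation of
the form (\ref{transf}). The inhomogeneous term of the transformation law
describes flat spacetime, so it solves (\ref{Maxwell}) without sources. The
linear term therefore solves (\ref{Maxwell}) with the sources (\ref{sources}) of
the two bodies. Order by order in $1/c$, its fields tend to zero at large $X$.
Indeed, the barycentric potentials are $\Ord(1/X)$ at Newtonian order and
$\Ord(1)$ at 1PN order, while the 1PN displacement in (\ref{transf}) is
$\Ord(X^2)$. Such a solution is unique, since at each order the difference of
two solutions has zero divergence and curl and tends to zero. It can thus be
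represented by
\begin{equation}
W=\frac{M_A}{X}+\frac{M_B}{s}\left(1+\tfrac32v^2-\chi\right)
+\tfrac12M_B\,\partial_T^2s,\qquad\vv W=\frac{M_B\vv v}{s}.
\label{Wbodies}
\end{equation}
The source of $A$ has no correction, because $A$ is at rest and $\bar W(0)=0$.
Since
\[
\partial_T^2s=\frac{v^2-\vv s\cdot\vv b}{s}-\frac{(\vv s\cdot\vv v)^2}{s^3},
\qquad
\partial_T\frac{\vv v}{s}=\frac{\vv b}{s}+\frac{(\vv s\cdot\vv v)\vv v}{s^3},
\]
body $B$ contributes $4M_B\,\vv s\times\vv v/s^3$ to $\vv H$ and
$-M_B\vv s/s^3+\vv P(\vv s)$ to $\vv E$, where
\begin{equation}
\vv P(\vv s)=M_B\left\{\left[\chi-2v^2+\frac{3(\vv s\cdot\vv v)^2}{2s^2}
+\frac{\vv s\cdot\vv b}{2}\right]\frac{\vv s}{s^3}
+\frac{3(\vv s\cdot\vv v)\vv v}{s^3}+\frac{7\vv b}{2s}\right\}.
\label{P}
\end{equation}

To find the flat part, we start from the Fermi form
$-(1+\vv\alpha\cdot\vv Y)^2d\tau^2+d\vv Y^2$ of the Minkowski metric, where
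$\vv\alpha$ is the acceleration of the origin. We set $d\tau=e^{-C(T)}dT$ and
$\vv Y=\vv X+\vv\sigma$, with $\vv\sigma$ of 1PN order. The form
(\ref{DSXmetric}) requires
$\partial_{(i}\sigma_{j)}=(C-\vv\alpha\cdot\vv X)\delta_{ij}$. The general
solution that vanishes at the origin is
\begin{equation}
\vv\sigma=C\vv X+\vv\varphi(T)\times\vv X+\tfrac12X^2\vv\alpha
-(\vv\alpha\cdot\vv X)\vv X .
\label{sigma}
\end{equation}
The potentials are $W=C-\ln(1+\vv\alpha\cdot\vv Y)$ and
$\vv W=-\dot{\vv\sigma}/4$, where the dot is taken at fixed $\vv X$. With
$\vv\omega=\dot{\vv\varphi}$, the flat part of the fields is therefore
\begin{equation}
\begin{aligned}
\vv E&=-\vv\alpha+3(\vv\alpha\cdot\vv X)\vv\alpha-\alpha^2\vv X-\ddot{\vv\sigma}
+(\text{uniform 1PN term}),\\
\vv H&=2\vv\omega+2\vv X\times\dot{\vv\alpha}.
\end{aligned}
\label{flat}
\end{equation}

The conditions (\ref{frame}) fix the uniform part of $\vv E$ and give, at the
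order needed,
\begin{equation}
C=-\frac{M_B}{Z},\qquad\vv\alpha=\frac{M_B\vv Z}{Z^3},\qquad
\vv\omega=\frac{2M_B\,\vv Z\times\vv v}{Z^3}.
\label{Calpha}
\end{equation}
The Newtonian part of $\bar W$ is then that of (\ref{fN}), and
\begin{equation}
\chi=\frac{M_A}{Z}+C-\vv\alpha\cdot\vv Z=\frac{M_A-2M_B}{Z}.
\label{chi}
\end{equation}
Collecting terms, we obtain $\bar{\vv E}=\vv f+\vv f_1$, with
\begin{equation}
\begin{aligned}
\vv f_1={}&\vv P(\vv s)-\vv P(-\vv Z)+3(\vv\alpha\cdot\vv X)\vv\alpha
-(\alpha^2+\ddot C)\vv X\\
&-\dot{\vv\omega}\times\vv X-\tfrac12X^2\ddot{\vv\alpha}
+(\ddot{\vv\alpha}\cdot\vv X)\vv X,
\end{aligned}
\label{f1}
\end{equation}
and
\begin{equation}
\vv H=\frac{4M_B\,\vv s\times\vv v}{s^3}+2\vv\omega
+2\vv X\times\dot{\vv\alpha}.
\label{H}
\end{equation}
The time derivatives follow from (\ref{b}) and (\ref{Calpha}). With
$\vv e=\vv Z/Z$, $v_e=\vv v\cdot\vv e$ and $\mu=(M_A+M_B)/Z$, they are
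\begin{equation}
\begin{aligned}
\ddot C&=-\frac{M_B}{Z^3}(3v_e^2-v^2+\mu), &
\dot{\vv\omega}&=-\frac{3v_e}{Z}\vv\omega,\\
\dot{\vv\alpha}&=\frac{M_B}{Z^3}(\vv v-3v_e\vv e), &
\ddot{\vv\alpha}&=\frac{M_B}{Z^4}
\left[(2\mu-3v^2+15v_e^2)\vv e-6v_e\vv v\right].
\end{aligned}
\label{derivs}
\end{equation}

We can now evaluate the two accelerometer readings. Subtracting from (\ref{EOM})
its value in the reference metric, at the same $\vv X$ and $\vv U$, leaves the
excess coordinate acceleration
\begin{equation}
\begin{aligned}
&\left(1+U^2-\frac{4M_A}{X}-4\bar W\right)\vv f+\vv f_1+\vv U\times\vv H\\
&\qquad+4M_A\bar W\frac{\vv X}{X^3}
-(4\vv U\cdot\vv f+3\partial_T\bar W)\vv U.
\end{aligned}
\label{excess}
\end{equation}
A static observer multiplies coordinate lengths by $1+M_A/X$ and coordinate
times by $1-M_A/X$. Hence the vector $\vv\Delta$ in (\ref{norm}) is
(\ref{excess}) multiplied by $1+3M_A/X$. The proper acceleration of the same
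observer is $(M_A/X^2)(1-M_A/X)$. In the ratio of the two readings the
corrections proportional to $M_A/X$ cancel, and the ratio equals
\begin{equation}
\frac{X^2f}{M_A}\,(1+D),
\label{ratio}
\end{equation}
where
\begin{equation}
\begin{aligned}
D={}&2U^2-4\bar W-\frac{7(\vv f\cdot\vv U)^2}{2f^2}\\
&+\frac{\vv f}{f^2}\cdot\left[\vv f_1+\vv U\times\vv H
+4M_A\bar W\frac{\vv X}{X^3}-3\vv U\,\partial_T\bar W\right].
\end{aligned}
\label{D}
\end{equation}

\subsection{Equation of the surface}

It remains to describe the same event on the comet's path in both frames. We
apply (\ref{transf}) with $A$ equal to Jupiter and $B$ equal to the Sun, so that
\[
\vv Z=-\vv d,\qquad\vv v=-\vv w,\qquad\vv b=(M+m)\frac{\vv d}{d^3},\qquad
\chi=\frac{m-2M}{d}.
\]
The relative rotation of the frames can be set to the identity at the instant
considered, since (\ref{ratio}) is a scalar and the velocities enter only its
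1PN terms. The heliocentric position $\vv x$ of the comet is the value of
$\tilde{\vv X}$ at $\vv s=\vv d+\vv\xi$.

For Jupiter, $\vv s=\vv d$ gives
$\tilde{\vv X}=[1-3(M-m)/(2d)]\vv d+\frac12(\vv w\cdot\vv d)\vv w$. This event
precedes that of the comet by the heliocentric time $\vv w\cdot\vv\xi$, during
which Jupiter moves with velocity $\vv w$. Its position $\vv x'$ at the
heliocentric time of the comet is therefore
\begin{equation}
\vv x'=\left[1-\frac{3(M-m)}{2d}\right]\vv d
+\left(\tfrac12\vv w\cdot\vv d+\vv w\cdot\vv\xi\right)\vv w,
\label{xprime}
\end{equation}
and
\begin{equation}
\vv x-\vv x'=\left[1-\frac{M-2m}{d}+\vv b\cdot\vv\xi\right]\vv\xi
-\tfrac12(\vv w\cdot\vv\xi)\vv w-\tfrac12\rho^2\vv b.
\label{xminus}
\end{equation}

From now on $f$, $D$ and $f'$, $D'$ denote the functions (\ref{fN}) and
(\ref{D}) evaluated at
\begin{equation}
(M_A,M_B,\vv X,\vv U,\vv Z,\vv v)=
\begin{cases}
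(M,m,\vv x,\vv V+\vv w,\vv x',\vv w)&\text{for }f,\ D,\\
(m,M,\vv\xi,\vv V,-\vv d,-\vv w)&\text{for }f',\ D'.
\end{cases}
\label{args}
\end{equation}
With $r=|\vv x|$, the criterion (\ref{criterion}) becomes
\begin{equation}
\boxed{\ \frac{\rho^2f'}{m}\,(1+D')=\frac{r^2f}{M}\,(1+D).\ }
\label{main1}
\end{equation}
This is the complete 1PN equation of the surface. Every term in it is an
explicit algebraic function of $\vv\xi$, $\vv V$, $\vv d$, $\vv w$ and the
masses. No expansion in $q$, in $u$ or in the eccentricity has been made.

Let $r_0$ and $f_0$ be the values of $r$ and $f$ for $\vv x'=\vv d$ and
$\vv x=\vv d+\vv\xi$. Then $\Lambda=\Lambda_N+\Lambda_1$, with
\begin{equation}
\Lambda_1=D'-D-\ln\frac{f}{f_0}-2\ln\frac{r}{r_0}.
\label{Lambda1}
\end{equation}
By the implicit function theorem, each simple zero of $\Lambda_N$ on a ray
persists and is displaced by $-\Lambda_1/\partial_\rho\Lambda_N$, up to terms of
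second post-Newtonian order.

\subsection{The case of a light planet}

We now take $q\ll1$, set $\epsilon=M/d$, and regard $w^2$ and $V^2$ as
$\Ord(\epsilon)$. On the surface $u=\Ord(q^{2/5})$ and
$m/\rho=\Ord(\epsilon q^{3/5})$. We shall discard 1PN terms of order
$\epsilon u^2$, and hence also those of order $\epsilon q$.

In the heliocentric frame, to this accuracy, we may use
$\vv f=-m\vv n/\rho^2$, $\bar W=m/\rho$, $\partial_T\bar W=mw_n/\rho^2$,
$\vv f_1=\vv P(\vv\xi)$ and $\vv H=4m\,\vv n\times\vv w/\rho^2$ inside $D$.
Taking the terms of (\ref{D}) in order, we find
\begin{equation}
\begin{aligned}
D={}&2U^2-\frac{4m}{\rho}-\tfrac72U_n^2
+\left(2w^2-\tfrac92w_n^2-\epsilon+4\epsilon un_1\right)\\
&-4(\vv U\cdot\vv w-U_nw_n)-4\epsilon un_1+3U_nw_n.
\end{aligned}
\end{equation}
Equation (\ref{xminus}) gives $\ln(f/f_0)=\epsilon(2-un_1)+w_n^2$. With
$\vv U=\vv V+\vv w$, all dependence on $\vv w$ cancels in the sum:
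\begin{equation}
D+\ln\frac{f}{f_0}=\epsilon(1-un_1)+2V^2-\tfrac72V_n^2-\frac{4m}{\rho}.
\label{helio}
\end{equation}
Moreover, (\ref{transf}) gives
\begin{equation}
\ln\frac{r}{r_0}=\frac{[\vv w\cdot(\vv d+\vv\xi)]^2}{2r_0^2}
-\tfrac32\epsilon+\tfrac12\epsilon un_1.
\label{rr0}
\end{equation}

In the jovicentric frame we expand (\ref{fN}), (\ref{f1}) and (\ref{H}) by means
of
\[
s^{-p}=d^{-p}\left\{1-pun_1+\tfrac12pu^2\left[(p+2)n_1^2-1\right]
+\Ord(u^3)\right\}.
\]
The Newtonian term is $\vv f'=(M\rho/d^3)[\vv t+u\vv t_1+\Ord(u^2)]$, where
\begin{equation}
\vv t=(2n_1,-n_2,-n_3),\qquad
\vv t_1=\left(-3n_1^2+\tfrac32n_2^2+\tfrac32n_3^2,\ 3n_1n_2,\ 3n_1n_3\right),
\label{t}
\end{equation}
so that $t^2=S$. The parts of $\vv f_1'$ and $\vv H'$ that are linear in
$\vv\xi$ are, for any mass ratio,
\begin{align}
\vv f_1'&=\frac{M\rho}{d^3}\left\{\left[\frac{3M-5m}{2d}-\tfrac32w_1^2\right]\vv t
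+3w_2^2\,(n_1,0,-n_3)\right\},
\label{f1lin}\\
\vv H'&=\frac{6M\rho\,w_2}{d^3}\,(n_3,0,n_1).
\label{Hlin}
\end{align}

These formulas provide a check on (\ref{f1}) and (\ref{H}). For a circular orbit
with barycentric harmonic separation $r_{12}$, Eq.~(\ref{transf}) gives
$d=r_{12}+3M/2$, while $w_2^2=(M+m)/r_{12}$. Writing the linear part of
$\vv f'+\vv f_1'$ as $-\mathcal E\vv\xi$, we obtain
\[
\mathcal E_{33}=\frac{M}{r_{12}^3}\left(1+\frac{m}{2r_{12}}\right),\qquad
\mathcal E_{11}-\mathcal E_{22}=-\frac{3M}{r_{12}^3}
\left(1-\frac{4M+3m}{2r_{12}}\right).
\]
These are the tidal moments in Eqs.~(1.10) and (1.11) of Taylor and Poisson
\cite{TP}. Likewise, $\vv H'=-2\mathcal B\vv\xi$ reproduces their Eq.~(1.13).

Substitution of (\ref{helio})--(\ref{Hlin}) in (\ref{D}) and (\ref{Lambda1})
gives
\begin{equation}
\Lambda_1=\tfrac72\epsilon-\tfrac52w_1^2+\tfrac32w_2^2(1-Q)+\mathcal V
+\Ord(\epsilon u),
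\end{equation}
where
\begin{equation}
\begin{aligned}
\mathcal V={}&\frac{6w_2}{S}\left[n_1n_2V_1+(2n_1^2+n_3^2)V_2-n_2n_3V_3\right]\\
&+\frac72\left[V_n^2-\frac{(V_n-3n_1V_1)^2}{S}\right].
\end{aligned}
\label{calV}
\end{equation}
To compare with Newtonian gravity we need an invariant measure of the Sun-planet
distance. We use the areal radius $a$ of the planet's position in the field of
the Sun. By (\ref{xprime}) at $\vv\xi=0$,
\begin{equation}
a=|\vv x'|+M=d\left(1-\tfrac12\epsilon+\tfrac12w_1^2\right).
\label{a}
\end{equation}
For a circular orbit with frequency $\Omega$ measured at infinity,
$\Omega^2a^3=M+m$ up to relative terms $\Ord(\epsilon q)$. In that case, equal
$a$ means equal period in the two theories.

Let $\rho_N$ be the exact Newtonian radius for the distance $a$. Replacing $d$ by
$a$ in (\ref{LambdaN}) adds $-\frac52(\epsilon-w_1^2)$ to $\Lambda_1$. For any
orbit and any comet velocity we therefore obtain
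\begin{equation}
\frac{\rho}{\rho_N}=1-\frac15\left[\epsilon+\tfrac32w_2^2(1-Q)+\mathcal V\right]
+\Ord(\epsilon q^{2/5}).
\label{rhogen}
\end{equation}

For a circular orbit and $\vv V=0$ we also evaluate the terms of orders
$\epsilon u$ and $m/\rho$. Here $w_1=0$ and $w_2^2=\epsilon$. In units of
$M\rho\,\epsilon u/d^3$, the part of $\vv f_1'$ that is quadratic in $\vv\xi$ is
\begin{equation}
\left(-8n_1^2+5n_2^2+\tfrac72n_3^2,\ 2n_1n_2,\ 11n_1n_3\right)
+\left(n_1^2-\tfrac12,\ n_1n_2,\ n_1n_3\right).
\end{equation}
The first vector comes from $\vv P$ and the second from $\ddot{\vv\alpha}$. We
insert $d=a(1+\epsilon/2)$, and from now on write $u=\rho/a$ and $\epsilon=M/a$.
Then
\begin{equation}
\vv f'+\vv f_1'=\frac{M\rho}{a^3}(\vv p_0+\epsilon\vv p_1),
\end{equation}
with $\vv p_0=\vv t+u\vv t_1$ and
\begin{equation}
\vv p_1=3(n_1,0,-n_3)
+u\left(\tfrac32(n_2^2-n_1^2),\ -3n_1n_2,\ 6n_1n_3\right).
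\label{p1}
\end{equation}
The terms of order $u$ satisfy $\nabla\times\vv E=-\partial_T\vv H$ with
(\ref{Hlin}), and they reproduce the test-mass limit of the octupole moment in
Eq.~(9.31a) of Ref.~\cite{PC}. To first order in $u$,
\begin{equation}
p_0^2=S-12un_1^3,\qquad
\vv p_0\cdot\vv p_1=\tfrac32S(1-Q)+un_1\left(\tfrac{21}{2}SQ-12n_1^2\right).
\end{equation}
Equation (\ref{rr0}) becomes $r=(1-\epsilon)|a\vv e_1+\vv\xi|$. Since
$\bar W=M\rho^2(3n_1^2-1)/(2a^3)$ at lowest order, the term of $D'$ that
contains $M_A\bar W$ equals $2m(3n_1^2-1)^2/(\rho S)$. Together with
(\ref{helio}), this shows that $\Lambda$ exceeds its Newtonian value for the
distance $a$ by
\begin{align}
&\epsilon\left(\frac{\vv p_0\cdot\vv p_1}{p_0^2}+1+un_1\right)
+\frac{m}{\rho}\left[4+\frac{2(3n_1^2-1)^2}{S}\right]
\nonumber\\
&\quad=\epsilon\left\{\frac{5-3Q}{2}
+\frac{un_1}{S}\left[1+9n_1^2+\tfrac32(7+9n_1^2)Q\right]\right\}
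+\frac{6m}{\rho}\,\frac{1+3n_1^4}{S}.
\end{align}
By (\ref{LambdaN}), this must be divided by
$-u\,\partial_u\Lambda_N=-5+2un_1(1+6n_1^2)/S+\Ord(u^2)$. The result, with
$u=\rho_N/a$, is
\begin{equation}
\begin{aligned}
\frac{\rho}{\rho_N}={}&1-\frac Ma\left\{\frac12-\frac{3}{10}Q
+\frac{un_1}{S}\left[\frac25+3n_1^2+\frac{99}{50}(1+n_1^2)Q\right]\right\}\\
&-\frac{6m}{5\rho_N}\,\frac{1+3n_1^4}{S}+\Ord(\epsilon q^{4/5}).
\end{aligned}
\label{rhocirc}
\end{equation}

\section{Perturbations of cometary motions to all post-Newtonian orders}
\label{Sec4}

We next let $q\to0$ with $M/a$ and $V<1$ fixed, so that neither the field of the
central body nor the velocity of the comet need be small. The central body is
described by the Schwarzschild or Kerr metric, and the planet lies outside the
horizon and the ergoregion. Since $F$ and $F'$ are scalars, both can be evaluated
in the rest frame of the planet, where (\ref{hS}) and (\ref{hJ}) apply.

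These two perturbations have the form $h_{00}=2\Phi$, $h_{ij}=2\Phi\delta_{ij}$,
$h_{0i}=k_i$, and their time derivatives are negligible at leading order. Their
linearized Christoffel symbols are
\[
\begin{gathered}
\Gamma^i_{00}=\Gamma^0_{0i}=-\partial_i\Phi,\qquad
\Gamma^i_{0j}=\tfrac12(\partial_jk_i-\partial_ik_j),\qquad
\Gamma^0_{ij}=-\partial_{(i}k_{j)},\\
\Gamma^i_{jl}=\delta_{ij}\partial_l\Phi+\delta_{il}\partial_j\Phi
-\delta_{jl}\partial_i\Phi.
\end{gathered}
\]
The geodesic equation reads
$\dot V^i=(V^i\Gamma^0_{\mu\nu}-\Gamma^i_{\mu\nu})V^\mu V^\nu$, with
$V^\mu=(1,\vv V)$. Without any expansion in $V$, it gives
\begin{equation}
\vv\Delta=(1+V^2)\nabla\Phi-4(\vv V\cdot\nabla\Phi)\vv V
+\vv V\times(\nabla\times\vv k)-(V^iV^j\partial_ik_j)\vv V.
\end{equation}
For (\ref{hS}) we have $\Phi=m/\rho$ and $\vv k=0$. Hence
$\vv\Delta=-m\vv K/\rho^2$, with
\begin{equation}
\vv K=(1+V^2)\vv n-4V_n\vv V.
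\label{K}
\end{equation}
For (\ref{hJ}) we have $\nabla\Phi=-\mathcal E\vv\xi$. Since $\mathcal B$ is
symmetric and trace-free, $\nabla\times\vv k=-2\mathcal B\vv\xi$, while
$V^iV^j\partial_ik_j=\frac23\vv V\cdot(\vv\xi\times\mathcal B\vv V)$. Hence
$\vv\Delta=-\rho\vv N$, with
\begin{equation}
\begin{aligned}
\vv N={}&(1+V^2)\,\mathcal E\vv n-4(\vv V\cdot\mathcal E\vv n)\vv V
+2\vv V\times\mathcal B\vv n\\
&+\tfrac23\left[\vv V\cdot(\vv n\times\mathcal B\vv V)\right]\vv V.
\end{aligned}
\label{N}
\end{equation}
We exclude the special pairs $(\vv n,\vv V)$ for which $\vv K$ or $\vv N$
vanishes. For the orbits considered explicitly below, there are none at
sufficiently small $V$.

Up to relative errors $\Ord(\rho/a+m/\rho)$, the four accelerations are
\[
F=\frac{m}{\rho^2}\|\vv K\|_V,\qquad F'=\rho\,\|\vv N\|_V,\qquad
R'=\frac{m}{\rho^2},\qquad R=R_*,
\]
where $R_*$ is the proper acceleration of the static observer at the position of
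the planet. Thus
\[
\Lambda=\ln\frac{\rho^5R_*\|\vv N\|_V}{m^2\|\vv K\|_V}+\Ord(\rho/a+m/\rho),
\qquad\rho\,\partial_\rho\Lambda=5+\Ord(\rho/a+m/\rho).
\]
For small $q$ there is exactly one zero in the range $m\ll\rho\ll a$. At this
zero $\rho/a=\Ord(q^{2/5})$ and $m/\rho=\Ord(q^{3/5})$. The surface is therefore
\begin{equation}
\boxed{\ \rho=\left(\frac{m^2\,\|\vv K\|_V}{R_*\,\|\vv N\|_V}\right)^{1/5}
\left[1+\Ord(q^{2/5})\right].\ }
\label{main2}
\end{equation}

For the Schwarzschild metric,
\begin{equation}
R_*=\frac{M}{a^2\sqrt{1-2M/a}},
\label{Rstar}
\end{equation}
and the tidal tensors are well known \cite{Marck}. In the static frame, the
independent nonzero curvature components are, in units of $M/a^3$,
\[
\mathcal R_{1010}=-2,\quad\mathcal R_{2020}=\mathcal R_{3030}=1,\quad
\mathcal R_{1212}=\mathcal R_{1313}=-1,\quad\mathcal R_{2323}=2.
\]
A radial boost leaves them unchanged. The rest frame of the planet is then
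reached by a boost along $\vv e_2$, whose velocity times Lorentz factor is
$\ell=L/a$, where $L$ is the angular momentum per unit mass. This gives
\begin{equation}
\mathcal E=\frac{M}{a^3}\,{\rm diag}\left(-2-3\ell^2,\ 1,\ 1+3\ell^2\right),
\qquad
\mathcal B_{13}=\mathcal B_{31}=-\frac{3M}{a^3}\,\ell\sqrt{1+\ell^2},
\label{tidal}
\end{equation}
and the other components of $\mathcal B$ vanish. Equations
(\ref{K})--(\ref{tidal}) determine the surface for every geodesic orbit of the
planet, bound or unbound.

The same tensors hold for an equatorial orbit with specific energy $E$ in the
Kerr metric with angular momentum $Mj$ \cite{Marck}. In that case $a$ is the
Boyer-Lindquist radius and $\ell=(L-jE)/a$. The static observers have
acceleration $R_*=M\sqrt{a^2-2Ma+j^2}\,/[a^2(a-2M)]$.

In the weak-field limit $\ell=w_2$ and $R_*=(M/a^2)(1+\epsilon)$. Expansion of
(\ref{K}) and (\ref{N}) then gives
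\[
\frac{\|\vv N\|_V}{\|\vv K\|_V}=\frac{M\sqrt S}{a^3}
\left[1+\tfrac32w_2^2(1-Q)+\mathcal V\right].
\]
Thus (\ref{main2}) reduces to (\ref{rhogen}), including all the velocity terms
in (\ref{calV}). The two derivations are independent, and they agree where both
apply.

\subsection{Comets at rest relative to the planet}
\label{Sec41}

For $\vv V=0$ in the Schwarzschild field, Eq.~(\ref{main2}) becomes
\begin{equation}
\rho=a\,q^{2/5}\left[\frac{1-2M/a}
{(2+3\ell^2)^2n_1^2+n_2^2+(1+3\ell^2)^2n_3^2}\right]^{1/10}
\left[1+\Ord(q^{2/5})\right].
\label{comoving}
\end{equation}
The numerator is less than $1$ and the denominator is at least $S$. For every
orbit and in every direction, the leading term is therefore smaller than the
Newtonian one. Whenever $L\neq0$, the radii along the three axes are all
different.

On a circular orbit $\ell^2=M/(a-3M)$. At the last stable one, $a=6M$, the ratios
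to the Newtonian radius along $\vv e_1$, $\vv e_2$, $\vv e_3$ are
\[
(8/27)^{1/10}\approx0.885,\qquad(2/3)^{1/10}\approx0.960,\qquad
(1/6)^{1/10}\approx0.836.
\]

Equation (\ref{comoving}) does not depend on the particular frames chosen in
Sec.~\ref{Sec2}. To see this, we change the identification between the actual
and reference spacetimes by a vector $\zeta$. We take $\zeta=\Ord(m)$ in the
heliocentric description and $\zeta=\Ord(M\rho^3/a^3)$ in the jovicentric one,
since these are the sizes that preserve the orders of (\ref{hS}) and (\ref{hJ}).
In the frame of the planet, $\zeta$ may vary on the length scale $\rho$ and on
the time scale $(a^3/M)^{1/2}$. This class includes the passage to Schwarzschild's
radial coordinate in (\ref{hS}) and to Fermi coordinates in (\ref{hJ}).

For $\vv V=0$, the excess acceleration changes at leading order by
\[
\partial_T^2\vv\zeta+(\dot{\vv V}\cdot\nabla)\vv\zeta
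-(\vv\zeta\cdot\nabla)\vv a_0,
\]
where $\vv a_0$ is the acceleration in the reference metric. Each term is
$\Ord(\zeta m/\rho^3+\zeta M/a^3)$. In both descriptions this is a fraction
$\Ord(m/\rho+M\rho^2/a^3)$ of the perturbing acceleration, and the relative
changes of $R$, $R'$ and $\rho$ are no larger. Hence (\ref{comoving}) is
unaffected, and so are all the terms in braces in (\ref{rhocirc}). The term
$m/\rho_N$ in (\ref{rhocirc}), and the terms that depend on $\vv V$, do refer to
the frames of Sec.~\ref{Sec2}.

\subsection{Comparison with the effective-gravity surface}

We first bring (\ref{BETsurface}) to the form (\ref{rhocirc}). In the model of
Ref.~\cite{BET} a circular orbit has $\Omega^2=(M+m)(1+2\kappa_1M/r')/r'^3$, so
that $r'=a(1+\frac23\kappa_1\epsilon)$ at given period. Keeping the leading term
for each mass, Eq.~(\ref{BETsurface}) then reads
\begin{equation}
\frac{\rho}{\rho_N}=1+\frac{4}{15}\kappa_1\epsilon
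+\frac45\kappa_1\frac{m}{\rho_N}.
\label{BET1}
\end{equation}
However, Eq.~(3.31) of Ref.~\cite{BET} also contains the relative correction
$2\kappa_1u(M/\rho)(1+5n_1^2)/S$, which is dropped in passing to
(\ref{BETsurface}). Since $uM/\rho=\epsilon$, this term is of the same order as
$g-1$. When it is restored, the model gives
\begin{equation}
\frac{\rho}{\rho_N}=1-\frac{2}{15}\kappa_1\epsilon\,\frac{1+9n_1^2}{S}
+\frac45\kappa_1\frac{m}{\rho_N}.
\label{BET2}
\end{equation}

Neither formula agrees with general relativity for any value of $\kappa_1$. More
generally, a potential that depends only on the mutual distances of the three
bodies is invariant under rotations about the Sun-planet line. It therefore
gives a surface of revolution, whereas the term $Q$ in (\ref{rhocirc}) breaks
this symmetry at leading order. The symmetry is not restored in heliocentric
coordinates. There the only additional dependence on the azimuth is the Lorentz
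factor $1-\frac12\epsilon n_2^2$ from (\ref{xminus}), which cannot cancel $Q$.

For Jupiter we take a circular orbit, $q=1/1047$, $M=1477$~m and $m=1.41$~m, so
that $q^{2/5}M=91.5$~m. Equation (\ref{rhocirc}) gives the following
displacements, to the nearest metre:
\begin{center}
\begin{tabular}{lc}
\hline
Direction from Jupiter & $\rho-\rho_N$\\
\hline
Away from the Sun & $-47$ m\\
Towards the Sun & $-37$ m\\
Along the orbit & $-20$ m\\
Normal to the orbit & $-75$ m\\
\hline
\end{tabular}
\end{center}
With the value $\kappa_1=-1/2$ favoured in Ref.~\cite{BET}, Eq.~(\ref{BET1})
gives $-12.8$~m in both of the last two directions, and Eq.~(\ref{BET2}) gives
$+5.5$~m. For a comet whose jovicentric speed is comparable with the orbital
speed of Jupiter, the term $\mathcal V$ in (\ref{rhogen}) is of the same order as
the entries in the table. It has no counterpart in the effective potential.

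\section{Concluding remarks}
\label{Sec5}

The equation of the Laplace-Tisserand surface has been obtained in general
relativity in two overlapping regimes. Equation (\ref{main1}) is complete at 1PN
order for all masses, orbits and comet velocities. Equation (\ref{main2}) holds
to all post-Newtonian orders when the planet is light. Both show two features
that an effective potential cannot produce: the surface has no axis of rotational
symmetry, and it depends on the velocity of the comet.

Since the classical 1PN content of effective gravity is that of general
relativity, no free parameter $\kappa_1$ remains in (\ref{main1}). If the quantum
term of (\ref{VE}) is added as a pair potential, its main effect is to multiply
$F$ and $R'$ by $1+3\kappa_2L_P^2/\rho^2$. The radius then changes by the
fraction $\frac65\kappa_2L_P^2/\rho^2$, which for Jupiter is about
$10^{-91}\kappa_2$.

Our results are asymptotic expansions in the usual sense of post-Newtonian theory
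and of matched expansions, and they neglect the spin and the oblateness of the
planet. As in Newtonian gravity, the surface is a boundary between two
descriptions of one motion, defined by a stated criterion, and no observational
test is claimed. The correction is minute in the solar system. For a body on the
last stable circular orbit of a nonrotating black hole it ranges from $4$ to $16$
per cent. A natural next problem is the relative correction of order $q^{2/5}$
to (\ref{main2}), which requires the octupole tidal moments.

\end{document}
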